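\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\THH}{\operatorname{THH}}
\newcommand{\hocolim}{\operatornamewithlimits{hocolim}}
\newcommand{\cy}{\mathrm{cy}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ra}{\longrightarrow}
\newcommand{\bi}{\mathbf{i}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Twisted Group Algebras and the Group $EG$]{Topological Hochschild Homology of a Twisted Group Algebra as an Induced Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vera's decomposition of $\THH(A^{\tau}[G])$ over the conjugacy classes of $G$. The contractible group $EG$ acts on this spectrum, and the decomposition is the orbit--stabilizer theorem for that action.
\end{abstract}

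\maketitle

\section{Introduction}

Let $A$ be a unital ring, not necessarily commutative, and let $G$ be a discrete group. Hesselholt and Madsen \cite[Thm.~7.1]{hm} identified $\THH(A[G])$ with $\THH(A)\wedge N^{\cy}(G)_+$. When $G$ acts on $A$ by ring automorphisms, one can form instead the twisted group algebra
$$B=A^{\tau}[G]=\bigoplus_{g\in G}Ag,\qquad g\cdot a=g(a)\cdot g.$$
Write $\THH^g(A)$ for the topological Hochschild spectrum of $A$ with coefficients in the bimodule $Ag$. The centralizer $C_G(g)$ acts on it by conjugation. The purpose of this paper is to reprove the following theorem of Vera \cite[Thm.~1.1]{vera}, with the same hypotheses and in the same model of $\THH$.

\begin{thm}\label{main}
For any action of a group $G$ on a ring $A$, a choice of one element $g$ in each conjugacy class $\langle g\rangle$ of $G$ determines a map of orthogonal spectra
$$\Phi\colon\bigvee_{\langle g\rangle}EG_+\wedge_{C_G(g)}\THH^g(A)\ra\THH(A^{\tau}[G]),$$
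and this map is a stable equivalence.
\end{thm}

The space $EG$ is itself a group, and it contains $G$ as a subgroup \cite{segal68}. So the Borel construction $EG_+\wedge_{C_G(g)}(-)$ is also \emph{induction from a subgroup}. This suggests that the right hand side should carry an action of $EG$, and we first show that it does. No choices are involved.

\begin{thm}\label{action}
The conjugation action of $G$ on $\THH(A^{\tau}[G])$ extends to an action of $EG$, obtained by realizing a simplicial action.
\end{thm}

We then take $\Phi$ to be the unique $EG$-map that extends the maps $\THH^g(A)\to\THH(B)$ given by inclusion. In simplicial degree $k$, the target is stably a wedge of homogeneous summands, which the group permutes. The orbits correspond to the conjugacy classes and the stabilizers are the centralizers. This is Theorem~\ref{main}.

The map so obtained is Vera's, and both proofs compare simplicial spectra degree by degree. Vera reaches it by building a parametrized spectrum $E(A,G)$ over $N^{\cy}(G)$ out of twisted face operators. Its Thom spectrum is compared with $\THH(B)$ by way of an auxiliary ring spectrum and the proof of \cite[Thm.~7.1]{hm}, and its components are identified by a change of coordinates. With the action in hand, there is no intermediate simplicial object to construct, and $\Phi$ is well defined and simplicial by the universal property of induction. We need neither parametrized spectra, nor the homotopy invariance of $\THH$, nor the theorem for untwisted group algebras. We do need the well-known additivity of B\"okstedt's construction, and we prove it in \S\ref{sums} by the shift that underlies his approximation lemma \cite{bokstedt,dgm}. Vera's description of $\THH(B)$ as a Thom spectrum is a by-product (Remark~\ref{thom}).

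The linear form of the theorem is older. It is due to Burghelea \cite{burghelea} for group algebras, and our orbit count is the classical bijection $N^{\cy}(G)\cong EG\times_GG^{\mathrm{ad}}$ behind that result. For twisted group algebras see Fe\u{\i}gin and Tsygan \cite{ft}, Nistor \cite{nistor}, Lorenz \cite{lorenz}, and Getzler and Jones \cite{gj}. The formula for our action is that of a lattice gauge transformation on a circle, and is akin to the usual proof that inner automorphisms act trivially on Hochschild homology. What is offered here is the use of this action to derive the decomposition.

Two other routes are available. One may imitate the algebraic proof by a bimodule resolution, as in \cite[\S3]{de}. Or one may combine the formula of Carmeli, Cnossen, Ramzi and Yanovski for the trace of a colimit of categories \cite[\S7]{ccry} with Christ's description of the category of $B$-modules as such a colimit \cite{christ}. These require a theory of bimodule spectra or of categorified traces, followed by a comparison with B\"okstedt's model as in \cite{shipley}. The proof below uses none of this.

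Spaces are compactly generated and weak Hausdorff, spectra are orthogonal, and homotopy colimits are pointed and formed levelwise. We write $X$ for the realization of a simplicial object $X[-]$. A simplicial spectrum is \emph{good} if its spaces are well-pointed and its degeneracies are levelwise closed cofibrations. We use three general facts.
\begin{itemize}
\item[(a)] Homotopy groups of spectra take wedges to direct sums and mapping cone sequences to long exact sequences \cite[Thm.~7.4]{mmss}.
\item[(b)] If every spectrum in a diagram has $\pi_q=0$ for $q<n$, then so does the homotopy colimit.
\item[(c)] A degreewise stable equivalence of good simplicial spectra realizes to a stable equivalence.
\end{itemize}
Both (b) and (c) follow from (a) by induction over skeleta; for (c) one first passes to the fat realization \cite[Prop.~A.1]{segal74}. We assume $A\neq0$, since otherwise every spectrum in the two theorems is a point.

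\section{The Topological Hochschild Spectrum and Direct Sums}\label{sums}

We recall B\"okstedt's definition. For an abelian group $M$, let $M(i)$ be the realization of $M\{S^i[-]\}/M\{\ast\}$, where $S^i[-]$ is the $i$-fold smash power of the simplicial circle. It is a CW complex of type $K(M,i)$. Let $I$ be the category of the sets $\{1,\dots,i\}$, $i\geq0$, and injective maps. For abelian groups $M_0,\dots,M_k$ put
$$T(M_0,\dots,M_k)=\hocolim_{\bi\in I^{k+1}}\ \Omega^{|\bi|}\Sigma^\infty\big(M_0(i_0)\wedge\dots\wedge M_k(i_k)\big).$$
Here $|\bi|=i_0+\dots+i_k$, and $\Omega^n\Sigma^\infty Y$ has $\lambda$-th space $\Omega^n(Y\wedge S^\lambda)$. Morphisms act through permutations of sphere coordinates and the maps $M(i)\wedge S^j\to M(i+j)$.

The spectrum $T$ is a functor of the $k+1$ abelian groups, which we call its slots. A biadditive map $M\times M'\to N$ gives maps $M(i)\wedge M'(j)\to N(i+j)$, and so merges two cyclically adjacent slots. An element of $N=N(0)$ inserts a new slot, with index $0\in I$. We denote the resulting maps of spectra by their effect on tuples of elements. Thus $\THH(B)$ is the realization of $\THH(B)[k]=T(B,\dots,B)$, with operators
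\begin{align*}
d_r(b_0,\dots,b_k)&=(b_0,\dots,b_rb_{r+1},\dots,b_k)&&(0\leq r<k),\\
d_k(b_0,\dots,b_k)&=(b_kb_0,b_1,\dots,b_{k-1}),\\
s_r(b_0,\dots,b_k)&=(b_0,\dots,b_r,1,b_{r+1},\dots,b_k)&&(0\leq r\leq k).
\end{align*}
Merging and inserting are natural in the abelian groups. Hence, to see that maps induced by slotwise homomorphisms commute with these operators, it is enough to check it on tuples.

For $h=(h_0,\dots,h_k)\in G^{k+1}$ put $T_h=T(Ah_0,\dots,Ah_k)$. The formulas above also make
$$\THH^g(A)[k]=T_{(g,1,\dots,1)}=T(Ag,A,\dots,A)$$
a simplicial spectrum. If we identify $Ag$ with $A$, then $d_0$ forms the product $a_0\,g(a_1)$ and the other operators are those of $\THH(A)$, so this is the spectrum defined in \cite[\S4]{vera}. Conjugation by $c\in C_G(g)$ becomes the action of $c$ on every copy of $A$.

The first lemma is the routine point-set input for (c).

\begin{lem}\label{good}
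The spaces of $T(M_0,\dots,M_k)$ are well-pointed, and inserting a nonzero element is levelwise a closed cofibration.
\end{lem}

\begin{proof}
Before looping, the base-points and the insertion maps are inclusions of subcomplexes. The functor $\Omega^n$ preserves pointed NDR pairs: if $(u,H_t)$ represents the pair, then $f\mapsto\max(u\circ f)$ and $f\mapsto H_t\circ f$ represent its loops. In both cases the target homotopy colimit is therefore built from the source by attaching spaces $Y\times\Delta^p$ along $Y'\times\Delta^p\cup Y\times\partial\Delta^p$, with $(Y,Y')$ an NDR pair, one for each nondegenerate simplex in the nerve of its index category.
\end{proof}

\begin{lem}\label{add}
The inclusions $Ag\subset B$ induce a stable equivalence
$$\Psi_k\colon\bigvee_{h\in G^{k+1}}T_h\ra T(B,\dots,B).$$
\end{lem}

\begin{proof}
Put $J=I^{k+1}$. Let $Y(\bi)=\bigwedge_rB(i_r)$ and $Y_h(\bi)=\bigwedge_r(Ah_r)(i_r)$, and let $D(\bi)$ be the mapping cone of
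\begin{equation}\label{cone}
\bigvee_h\Omega^{|\bi|}\Sigma^\infty Y_h(\bi)\ra\Omega^{|\bi|}\Sigma^\infty Y(\bi).
\end{equation}
The mapping cone of $\Psi_k$ is $\hocolim_JD$. We must show that its homotopy groups vanish.

The space $B(i)$ is the weak product of the $(i-1)$-connected complexes $(Ag)(i)$. Filter it by the number of nonzero coordinates. The first stage is $\bigvee_g(Ag)(i)$, and each later quotient is a wedge of smash products of at least two factors. So $B(i)/\bigvee_g(Ag)(i)$ has no stable homotopy below degree $2i$. Changing one smash factor at a time, we see that $Y(\bi)/\bigvee_hY_h(\bi)$ has none below degree $|\bi|+\min_ri_r$. By (a), the effect of \eqref{cone} on $\pi_q$ is that of the inclusion $\bigvee_hY_h(\bi)\subset Y(\bi)$ on $\pi^s_{q+|\bi|}$. Therefore
\begin{equation}\label{conn}
\pi_qD(\bi)=0\quad\text{for }q<\min\nolimits_ri_r.
\end{equation}

Let $\sigma\colon J\to J$ adjoin $n$ new elements to each of the $k+1$ sets. The inclusions form a natural transformation $\id\to\sigma$, that is, a functor $H\colon J\times[1]\to J$, and they also give a transformation $D\circ\pr_J\to D\circ H$. The composite
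$$(\hocolim_JD)\wedge[0,1]_+=\hocolim_{J\times[1]}D\circ\pr_J\ra\hocolim_{J\times[1]}D\circ H\ra\hocolim_JD$$
is a homotopy from the identity to a map that factors through $\hocolim_JD\circ\sigma$. By \eqref{conn} and (b), this last spectrum has $\pi_q=0$ for $q<n$. Hence so does $\hocolim_JD$, and $n$ was arbitrary.
\end{proof}

\section{The Action of $EG$ and Its Orbits}

Let $EG[k]=G^{k+1}$, with $d_r$ omitting and $s_r$ repeating the entry $x_r$ of $x=(x_0,\dots,x_k)$. Under entrywise multiplication $EG[-]$ is a simplicial group. It contains $G$ as the constant tuples, and right multiplication by this subgroup is the usual free action of $G$ on $EG$.

\begin{proof}[Proof of Theorem~\ref{action}]
Read indices modulo $k+1$, and let $x$ act on slot $r$ of $\THH(B)[k]$ by the additive automorphism $b\mapsto x_{r-1}bx_r^{-1}$ of $B$:
\begin{equation}\label{gauge}
x\cdot(b_0,\dots,b_k)=(x_kb_0x_0^{-1},\ x_0b_1x_1^{-1},\ \dots,\ x_{k-1}b_kx_k^{-1}).
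\end{equation}
This is an action of $EG[k]$ because $T$ is a functor, and constant tuples act by conjugation. For $0\leq r\leq k$ we have
$$(x_{r-1}b_rx_r^{-1})(x_rb_{r+1}x_{r+1}^{-1})=x_{r-1}(b_rb_{r+1})x_{r+1}^{-1},\qquad 1=x_r\,1\,x_r^{-1}.$$
The first identity says that $d_r(x\cdot b)=d_rx\cdot d_rb$, and the second that $s_r(x\cdot b)=s_rx\cdot s_rb$. So the action is simplicial, and it passes to realizations.
\end{proof}

Formula \eqref{gauge} also defines an action of $EG[k]$ on the set of tuples $h\in G^{k+1}$.

\begin{lem}\label{orbits}
As $g$ runs through representatives of the conjugacy classes, the tuples $(g,1,\dots,1)$ run through representatives of the orbits. The stabilizer of $(g,1,\dots,1)$ is the subgroup $C_G(g)\subset G\subset EG[k]$.
\end{lem}

\begin{proof}
The equation $x\cdot(g,1,\dots,1)=h$ is equivalent to
$$x_{r-1}=h_rx_r\quad(1\leq r\leq k)\qquad\text{and}\qquad x_kgx_k^{-1}=h_0h_1\cdots h_k.$$
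It has a solution exactly when $h_0\cdots h_k$ is conjugate to $g$. For $h=(g,1,\dots,1)$ it says that $x_0=\dots=x_k\in C_G(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The map $\iota_g\colon\THH^g(A)[-]\to\THH(B)[-]$ induced by inclusion commutes with conjugation by $C_G(g)$. By Theorem~\ref{action}, these maps extend uniquely to an $EG[-]$-map of simplicial spectra
$$\Phi[-]\colon\bigvee_{\langle g\rangle}EG[-]_+\wedge_{C_G(g)}\THH^g(A)[-]\ra\THH(B)[-],\qquad[x,t]\mapsto x\cdot\iota_g(t).$$
Realization commutes with colimits and levelwise smash products, so the realization $\Phi$ has the stated source and target.

Fix $k$. Formula \eqref{gauge} restricts to isomorphisms $T_h\to T_{x\cdot h}$. Thus $EG[k]$ acts on $\bigvee_hT_h$, permuting the summands, and $\Psi_k$ is equivariant. When a group permutes the summands of a wedge, the part indexed by one orbit is induced from any one of its summands along the stabilizer. By Lemma~\ref{orbits}, the map $[x,t]\mapsto x\cdot t$ is therefore an isomorphism
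$$\bigvee_{\langle g\rangle}EG[k]_+\wedge_{C_G(g)}T_{(g,1,\dots,1)}\ \cong\bigvee_{h\in G^{k+1}}T_h.$$
It identifies $\Phi[k]$ with $\Psi_k$, which is a stable equivalence by Lemma~\ref{add}.

Finally, a degeneracy of the target inserts $1$, and a degeneracy of the source carries distinct summands $T_h$ to distinct summands by inserting $1$. Both simplicial spectra are good by Lemma~\ref{good}, so $\Phi$ is a stable equivalence by (c).
\end{proof}

\begin{rem}\label{thom}
The other results of \cite{vera} on $E(A,G)$ can now be read off. Identifying each $Ag$ with $A$ turns $\coprod_h(T_h)_\lambda$ into $\THH(A)[k]_\lambda\times N^{\cy}(G)[k]$, and turns multiplication in $B$ into Vera's twisted face operators. This simplicial space is $E(A,G)[-]_\lambda$. Collapsing the section gives $\bigvee_h(T_h)_\lambda$, so by Lemma~\ref{add} and (c) the maps $\Psi_k$ realize to a stable equivalence from the Thom spectrum of $E(A,G)$ to $\THH(B)$. This is \cite[Thm.~1.2]{vera}. Applying Lemma~\ref{orbits} to the disjoint union in place of the wedge gives
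$$E(A,G)_\lambda\cong\coprod_{\langle g\rangle}EG\times_{C_G(g)}\THH^g(A)_\lambda,$$
a fiber bundle over $N^{\cy}(G)\cong\coprod_{\langle g\rangle}EG/C_G(g)$.
\end{rem}

\begin{rem}
The argument also covers crossed products with a cocycle, where $G$ need not act on the coefficient ring. Let $B=\bigoplus_gB_g$ be a nonzero $G$-graded ring in which every $B_g$ contains a unit, and let $U$ be the group of homogeneous units. Then \eqref{gauge} defines an action of $EU[-]$, which permutes the summands $T(B_{h_0},\dots,B_{h_k})$ through the surjection $EU[k]\to EG[k]$. The orbits are unchanged, and the stabilizers are the preimages $K_g[k]$ of $C_G(g)$. The same proof gives a stable equivalence
$$\bigvee_{\langle g\rangle}EU_+\wedge_{K_g}\THH(B_1;B_g)\ra\THH(B),$$
where $K_g$ is an extension of $C_G(g)$ by the contractible group $E(B_1^\times)$.
\end{rem}

\end{document}
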